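\documentclass[a4paper]{llncs}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\spnewtheorem{clm}{Claim}{\itshape}{\rmfamily}
\newcommand{\dav}{d_{av}}
\newcommand{\LP}{\mathbf{LP}}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof for Uniform Capacitated $k$-Median with $1+\epsilon$ capacity violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Byrka, Rybicki and Uniyal proved that Uniform Capacitated $k$-Median admits an
$O(1/\epsilon^2)$-approximation when capacities may be exceeded by a factor of
$1+\epsilon$. We give a short, self-contained proof that also improves the ratio
to $O(1/\epsilon)$.

The algorithm solves one explicit linear program, builds one hierarchy of cells,
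and applies dependent rounding to it once. Every cell is either big, and then the
extra capacity absorbs its rounding error, or isolated, and then a single LP
inequality pays for that error.
\end{abstract}

\section{Introduction}

An instance of hard uniform capacitated $k$-median consists of facilities $F$,
clients $C$, a metric $d$ on the disjoint union $V=F\cup C$ (points may be
co-located), and positive integers $k$ and $u$. A solution opens at most $k$
distinct facilities and assigns each client to one of them, with at most $u$
clients per facility. Its cost is the total distance from the clients to their
facilities. We write $n=|V|$ and denote the optimum by $\OPT$. We may assume
$k\le|F|$ and $|C|\le ku$.

The best ratio known without any violation is $O(\log k)$~\cite{ABMMW19}.
Constant ratios were obtained with capacities exceeded by a factor of
$3$~\cite{CGTS99} and later $2+\epsilon$~\cite{BFRS15,SLi14}, and the basic LP
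cannot go below $2$. Li passed the analogous barrier for the number of
facilities. He opened $(1+\epsilon)k$ of them, using rectangle inequalities for
uniform capacities~\cite{Li15} and a configuration LP for general
ones~\cite{Li16}. In that setting, Cheng, Mo and Ding~\cite{CMD26} recently
reached the ratio $O(\log(1/\epsilon))$ for uniform capacities.

For $k$ facilities and $1+\epsilon$ capacity violation, Byrka, Rybicki and
Uniyal~\cite{BRU16} obtained the ratio $O(1/\epsilon^2)$ for uniform capacities,
and Demirci and Li~\cite{DL16} obtained $O(1/\epsilon^5)$ for general ones. Both
round the configuration LP. The simplest proof we know of is due to Dai and
Li~\cite{DL26}. It covers general capacities with ratio $O(1/\epsilon^6)$, and
replaces the configuration LP by cuts derived from local penalty instances, which
are solved by dynamic programming. All three algorithms run inside the ellipsoid
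method. They cut a colored minimum spanning tree into components, compute local
solutions for the components, collect the components into groups, and then
reconcile the local solutions.

\subsection{Our results and techniques}

\begin{theorem}\label{thm:main}
For every fixed $\epsilon\in(0,1]$, hard uniform capacitated $k$-median has a
randomized polynomial-time algorithm with $1+\epsilon$ capacity violation that
always opens $k$ facilities and has expected cost $O(1/\epsilon)\cdot\OPT$.
\end{theorem}

As in the three papers above, the demand is routed fractionally with load at
most $(1+\epsilon)u$. This yields an integral assignment of no greater cost with
at most $\ceil{(1+\epsilon)u}$ clients per facility. Thus
Theorem~\ref{thm:main} contains the main theorem of~\cite{BRU16}. Its proof, in
Sections~\ref{sec:lp} and~\ref{sec:round}, uses nothing beyond linear
programming and the integrality of bipartite matching. The ceiling matters only
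when $u=O(1/\epsilon)$. For readers who want the literal bound $(1+\epsilon)u$
on whole clients, Appendix~\ref{app:small} removes the ceiling and keeps the
ratio $O(1/\epsilon^2)$.

The idea is to work at all distance scales with the same two cases. At scale $t$
we form cells of diameter $O(t/\epsilon)$, nested across scales, and we round the
fractional opening of every cell up or down. A \emph{big} cell has opening at
least $1/\epsilon$, so the extra capacity makes up for rounding down. A
\emph{small} cell is isolated, so its expected overflow is at most the LP flow
across its boundary, and that flow uses only connections of length about $t$ or
more. A geometric sum over the scales finishes the proof. There are no local
solutions to compute or reconcile, no demand is pre-assigned or pulled back, and
hard capacities need no separate reduction. Small cells are unions of
$O(1/\epsilon)$ balls, so all the inequalities we need can be listed in advance,
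and no round-or-separate loop is required.

Several ingredients come from earlier work. The inequalities are a subfamily of
the rectangle inequalities, which Li~\cite{Li15} already used to pay for moving
demand out of isolated sets; they are a form of the residual capacity
inequalities of Leung and Magnanti~\cite{LM89}. The representatives are those
of~\cite{CGTS99,Li15}. Our merging rule is a scale-by-scale variant of the black
and grey edges of~\cite{Li16}, and letting $\Omega(1/\epsilon)$ facilities cover
for a missing one is central to~\cite{BFRS15,BRU16,DL16}. The rounding is
Srinivasan's~\cite{Sri01}, guided by a laminar family as in~\cite{CL12}. Matching
demand bottom-up in a hierarchy is standard, and~\cite{DL26} does it inside each
component. What we add is a single hierarchy with the big-or-isolated property at
every scale, and the resulting one-step analysis (Lemma~\ref{lem:left}).

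\section{Linear Program}\label{sec:lp}

Let $\ell=2\ceil{1/\epsilon}$ and write $a^+=\max\{a,0\}$. The variable $y_i$
is the opening of facility $i$, and $x_{i,j}$ is the fraction of client $j$ that
it serves. For $B,B'\subseteq V$ put
\[
y(B)=\sum_{i\in F\cap B}y_i,\qquad
x(B,B')=\sum_{i\in F\cap B}\ \sum_{j\in C\cap B'}x_{i,j}.
\]

If $q$ facilities are open in $B$, then at least $(|C\cap B|-uq)^+$ clients of
$B$ are served outside $B$. Let $g_B(q)$ equal this quantity for integers
$q\ge0$, and let $g_B$ be linear between consecutive integers. Explicitly, if
$|C\cap B|=au+r$ with integers $a$ and $0\le r<u$, then
\[
g_B(q)=\max\{\,|C\cap B|-uq,\ \ r(a+1-q),\ \ 0\,\}.
\]
Let $N(A,t)=\{p\in V: d(p,A)\le t\}$, and let $\mathcal B$ be the family of all
sets $N(A,t)$ with $A\subseteq C$, $1\le|A|<\ell$ and $t\ge0$. Each $A$ gives at
most $n$ different sets, so $|\mathcal B|\le n^\ell$. We minimize
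$\sum_{i,j}d(i,j)x_{i,j}$ subject to
\begin{align}
y(V)&=k; \label{lp:k}\\
\textstyle\sum_{i\in F}x_{i,j}&=1 &&\forall j\in C; \label{lp:conn}\\
\textstyle\sum_{j\in C}x_{i,j}&\le uy_i &&\forall i\in F; \label{lp:cap}\\
0\le x_{i,j}&\le y_i\le1 &&\forall i\in F,\ j\in C; \label{lp:range}\\
x(V\setminus B,B)&\ge g_B(y(B)) &&\forall B\in\mathcal B. \label{lp:cut}
\end{align}
Constraints (\ref{lp:k})--(\ref{lp:range}) form the basic LP, and each
Constraint (\ref{lp:cut}) amounts to three linear inequalities. So the program
has size $n^{O(1/\epsilon)}$ and can be solved directly. Every integral
solution, padded to exactly $k$ open facilities, is feasible for it. Hence its
value $\LP$ is at most $\OPT$.

\section{Rounding Algorithm}\label{sec:round}

Fix an optimal solution $(x,y)$ and let $\dav(j)=\sum_i d(i,j)x_{i,j}$, so that
$\LP=\sum_j\dav(j)$. The algorithm builds the cells, opens facilities by
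dependent rounding, and returns a cheapest assignment to them.

Scan the clients in order of non-decreasing $\dav$. Add $j$ to the set $R$ of
\emph{representatives} unless $R$ already contains a client within distance
$4\dav(j)$ of $j$. For every $p\in V$, fix a nearest representative $\rho(p)$.

\begin{clm}\label{clm:rep}
The representatives have the following properties:
\begin{enumerate}
\item $d(v,v')>4\max\{\dav(v),\dav(v')\}$ for distinct $v,v'\in R$;
\item $d(j,\rho(j))\le4\dav(j)$ for every $j\in C$;
\item for $v\in R$, the set $F_v=\{i\in F:d(i,v)\le2\dav(v)\}$ has
$y(F_v)\ge1/2$, and $\rho(i)=v$ for all $i\in F_v$.
\end{enumerate}
\end{clm}

\begin{proof}
The first two properties follow from the scanning rule. Markov's inequality and
(\ref{lp:range}) give $y(F_v)\ge\sum_{i\in F_v}x_{i,v}\ge1/2$. By the first
property, every $i\in F_v$ is at distance more than $2\dav(v)$ from all other
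representatives. \qed
\end{proof}

We charge the cost of the rounding to the lengths
\begin{equation}\label{eq:lambda}
\lambda_{i,j}=d(i,j)+4\dav(j),\qquad\text{which satisfy}\qquad
\sum_{i,j}\lambda_{i,j}x_{i,j}=5\,\LP .
\end{equation}
Rescale $d$ so that all nonzero distances exceed $2$. The \emph{scales} are
$t=1,2,4,\dots,t_{\max}$, where $t_{\max}$ is the first of these numbers that is
at least every $\lambda_{i,j}$. Their number is polynomial in the input size.
Let $G_t$ be the graph on $R$ that joins representatives at distance at most
$2t$. A set of representatives is \emph{small} if it has fewer than $\ell$
elements, and \emph{big} otherwise.

\begin{lemma}\label{lem:part}
We can construct partitions $\mathcal P_t$ of $R$, one for each scale and each
refining the next, such that
\begin{enumerate}
\item every part of $\mathcal P_t$ is connected in $G_t$ and has diameter at
most $8\ell t$;
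\item no edge of $G_t$ leaves a small part of $\mathcal P_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G_1$ has no edges, so let $\mathcal P_1$ consist of singletons. We
obtain $\mathcal P_t$ from $\mathcal P_{t/2}$ in two steps. First, while an edge
of $G_t$ joins two small parts, merge them. Now every edge leaving a small part
ends in a big part. Second, every small part that has such an edge chooses one,
and all these parts are merged simultaneously into the big parts they chose.

Connectivity and the second property are immediate. After the first step, each
part either belongs to $\mathcal P_{t/2}$ or is connected in $G_t$ with fewer
than $2\ell$ vertices. In both cases its diameter is at most $4\ell t$. A vertex
added to a big part in the second step reaches that part by fewer than $\ell$
edges, so it is within distance $2\ell t$ of it. The diameter therefore stays at
most $4\ell t+2\cdot2\ell t$. \qed
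\end{proof}

\begin{definition}
The \emph{cell} of a part $A\in\mathcal P_t$ at scale $t$ is the set
$\{p\in V:\rho(p)\in A,\ d(p,\rho(p))\le t\}$. It is small or big according
to~$A$.
\end{definition}

The cells of one scale are disjoint, and each lies inside a cell of the next
scale. So the cells, together with $V$, form a laminar family $\mathcal L$. A
cell at scale $t$ has diameter at most $8\ell t+2t\le9\ell t$, and a cell at
scale $1$ has diameter $0$.

\begin{lemma}\label{lem:cells}
At every scale $t$:
\begin{enumerate}
\item every big cell $B$ has $y(B)\ge\ell/2$;
\item every small cell belongs to $\mathcal B$;
\item if $\lambda_{i,j}\le t$, then $i$ lies in some cell, and every small cell
contains both or neither of $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A big part is connected in $G_t$, so each of its members $v$ has another
representative within distance $2t$. By Claim~\ref{clm:rep} we get
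$2\dav(v)<t$, so the cell contains $F_v$. These sets are disjoint and each has
opening at least $1/2$. This proves the first statement.

Let $A\in\mathcal P_t$ be small. Since no edge of $G_t$ leaves $A$, for all
$v\in R$ and $p\in V$ with $d(p,v)\le t$ we have
\begin{equation}\label{eq:iso}
p\in N(A,t)\iff v\in A .
\end{equation}
Taking $v=\rho(p)$ shows that the cell of $A$ is exactly $N(A,t)$, which proves
the second statement. If $\lambda_{i,j}\le t$, then $i$ and $j$ are both within
distance $t$ of $v=\rho(j)$, by Claim~\ref{clm:rep}. So $i$ lies in a cell, and
(\ref{eq:iso}) applies to $i$ and to $j$ with the same $v$. \qed
\end{proof}

\subsection{Dependent Rounding}

\begin{lemma}\label{lem:round}
We can sample a set $S\subseteq F$ such that, for every $B\in\mathcal L$,
\[
|S\cap B|\in\{\floor{y(B)},\ceil{y(B)}\}\qquad\text{and}\qquad
\E\,|S\cap B|=y(B).
\]
In particular, $|S|=k$.
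\end{lemma}

\begin{proof}
Start with $Y=y$. While $Y$ is not integral, it has at least two fractional
coordinates, because $Y(V)=k$. Choose an inclusion-minimal $B'\in\mathcal L$
containing two fractional coordinates $i,i'$. Replace $(Y_i,Y_{i'})$ by
$(Y_i+\delta,Y_{i'}-\delta)$, where $\delta$ is random with mean zero and takes
the two extreme values that keep both coordinates in $[0,1]$. This preserves
$Y(V)$ and all expectations, and makes at least one more coordinate integral. At
the end let $S=\{i:Y_i=1\}$.

A step changes $Y(B)$ only if $B$ contains exactly one of $i,i'$. In that case
$B\subsetneq B'$ by laminarity, so $B$ has only one fractional coordinate by
minimality. Thus $Y(B)$ equals $y(B)$ until at most one coordinate in $B$ is
fractional, and afterwards only that coordinate can change. \qed
\end{proof}

\subsection{Moving demand to the open facilities}

Open $S$, with capacity $(1+\epsilon)u$ at each facility. We exhibit a cheap
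fractional assignment. First move $x_{i,j}$ units of demand from $j$ to $i$, for
all $i$ and $j$, at cost $\LP$. Then go through the scales in increasing order.
In each cell $B$ of the current scale, assign as much as possible of the
unassigned demand located in $B$ to the unused capacity of $S\cap B$.

As the cells are nested, the demand and the capacity in $B$ have so far been
matched only with each other. Hence the demand left in $B$ after this step is
exactly
\begin{equation}\label{eq:left}
\bigl(x(B,V)-(1+\epsilon)u\,|S\cap B|\bigr)^+ .
\end{equation}
Let $\Phi_t$ be the total demand that is still unassigned after scale $t$.

\begin{lemma}\label{lem:left}
For every scale $t$, we have
$\displaystyle\E[\Phi_t]\le2\sum_{(i,j):\,\lambda_{i,j}>t}x_{i,j}$.
\end{lemma}

\begin{proof}
If $B$ is a big cell, then
$|S\cap B|\ge\floor{y(B)}\ge\ell/2\ge1/\epsilon$. Together with (\ref{lp:cap})
this gives
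\[
(1+\epsilon)u\,|S\cap B|\ \ge\ u\,(|S\cap B|+1)\ \ge\ u\,y(B)\ \ge\ x(B,V),
\]
so no demand is left in $B$.

If $B$ is a small cell, we use $x(B,V)\le|C\cap B|+x(B,V\setminus B)$. It shows
that (\ref{eq:left}) is at most $g_B(|S\cap B|)+x(B,V\setminus B)$. The function
$g_B$ is linear between $\floor{y(B)}$ and $\ceil{y(B)}$, and $B\in\mathcal B$.
So Lemma~\ref{lem:round} and Constraint (\ref{lp:cut}) give
\[
\E\bigl[g_B(|S\cap B|)\bigr]=g_B(y(B))\le x(V\setminus B,B).
\]

Let $W$ be the set of points that lie in no cell of scale $t$. Summing up,
\[
\E[\Phi_t]\ \le\ x(W,V)+\sum_{B\text{ small}}
\bigl(x(B,V\setminus B)+x(V\setminus B,B)\bigr).
\]
By Lemma~\ref{lem:cells}, no pair $(i,j)$ with $\lambda_{i,j}\le t$ contributes
to the right-hand side. Any other pair is counted at most twice: once for the
set containing $i$ and once for the cell containing $j$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
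Lemma~\ref{lem:left} gives $\Phi_{t_{\max}}=0$, so all demand gets assigned.
Demand assigned at scale $1$ travels no further. At scale $2t$ at most $\Phi_t$
units are assigned, and each travels a distance of at most $18\ell t$. The
scales below $\lambda_{i,j}$ sum to at most $2\lambda_{i,j}$. By
Lemma~\ref{lem:left} and (\ref{eq:lambda}), the expected cost is at most
\[
\LP+\sum_t18\ell t\,\E[\Phi_t]
\ \le\ \LP+36\ell\sum_{i,j}x_{i,j}\sum_{t<\lambda_{i,j}}t
\ \le\ (1+360\ell)\,\LP\ =\ O(1/\epsilon)\cdot\OPT .
\]
Exactly $k$ distinct facilities are open, and each has load at most
$(1+\epsilon)u$. A minimum-cost $b$-matching with capacities
$\ceil{(1+\epsilon)u}$ gives an integral assignment that costs no more. \qed
\end{proof}

\section{Concluding remarks}

The LP has size $n^{O(1/\epsilon)}$, whereas~\cite{BRU16} uses configurations of
total size $n^{O(1/\epsilon^2)}$. Our analysis needs (\ref{lp:cut}) only for the
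small cells, which can be computed in polynomial time from any solution of the
basic LP. So the round-or-separate method, applied as in~\cite{Li15}, would make
the exponent independent of $\epsilon$.

The proof relies on uniformity in one essential way: the capacity of a cell is
determined by the number of facilities open in it. It does not recover the
results of~\cite{DL16,DL26} for general capacities. The factor $1/\epsilon$ comes
only from the diameter of the cells, and we do not know whether it is necessary.

\appendix

\section{Removing the ceiling (the $u<2/\epsilon$ case)}\label{app:small}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It treats a
stricter reading of ``$1+\epsilon$ violation'' than fractional routing provides.
Under this reading no violation at all is allowed when $u<1/\epsilon$.

\begin{theorem}\label{thm:strict}
For every fixed $\epsilon\in(0,1]$, we can find in polynomial time an integral
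solution with at most $k$ facilities, at most $(1+\epsilon)u$ clients per
facility, and expected cost $O(1/\epsilon^2)\cdot\OPT$.
\end{theorem}

If $u\ge2/\epsilon$, apply Theorem~\ref{thm:main} with $\epsilon/2$, since
$\ceil{(1+\epsilon/2)u}\le(1+\epsilon)u$. For $u<2/\epsilon$ the next lemma
suffices. It adapts the primal-dual method of Goemans and
Williamson~\cite{GW95}.

\begin{lemma}
Hard uniform capacitated $k$-median has a $(1+32u^2)$-approximation with no
violation.
\end{lemma}

\begin{proof}
We use Li's reduction from hard to soft capacities~\cite[Theorem~1.2]{Li15}:
given a partition of $C$ into at most $k$ groups of at most $u$ clients, each
with a center in $C$, where the total distance from clients to their centers is
$\Gamma$, one can efficiently find a feasible solution of cost at most
$\OPT+2\Gamma$.

For $K\subseteq C$ let $\kappa(K)=\ceil{|K|/u}$ and $s(K)=u\kappa(K)-|K|$. It is
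enough to find a spanning forest on $C$ of length at most $8u\,\OPT$ whose trees
$T$ satisfy $\sum_T\kappa(T)\le k$. Indeed, double each tree, shortcut it to a
path, and cut the path into $\kappa(T)$ consecutive groups of at most $u$
clients, each centered at its first client. This gives
$\Gamma\le16u^2\,\OPT$. We may assume $|C|>k$.

\paragraph{Growing.}
Start with singleton components, and call a component $K$ \emph{active} if
$s(K)>0$. Each active component raises a variable $z_K$ from $0$ at unit rate.
The load of a pair $jj'$ is the sum of $z_K$ over all past and present
components containing exactly one of $j,j'$. When the load of a pair in
different components reaches $d(j,j')$, add the edge $jj'$ and merge the two
components, handling ties one at a time. So no load ever exceeds the distance. A
merge lowers $\sum_K\kappa(K)$ by $0$ or $1$, and in the latter case we call it
a \emph{saving}. Stop when the sum equals $k$. Until then at least two
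components are active, because $k\ge\kappa(C)$, so the process does reach this
point. Let $m(\tau)=\sum_K\kappa(K)-k$ be the number of savings still to come at
time $\tau$.

\paragraph{Lower bound.}
In each cluster of an optimal solution, join all clients to the one nearest to
the facility. These stars have total length at most $2\,\OPT$. Call a component
\emph{split} if a star edge leaves it. An unsplit component $K$ is a union of at
least $\kappa(K)$ clusters, and the split ones together are a union of at least
$\sum_{K\text{ split}}|K|/u$ other clusters. Hence
$m(\tau)\le\sum_{K\text{ split}}s(K)/u$, which is at most the number of active
split components. Integrating over time, and bounding the load of each star edge
by its length, gives $\int m(\tau)\,d\tau\le2\,\OPT$.

\paragraph{Pruning.}
Retain only the trees of the inclusion-maximal components created by savings,
and leave all other clients as singletons. No saving is undone, so still
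$\sum_T\kappa(T)=k$. In each retained tree $T$, give one client $r_T$ weight
$1+s(T)$ and all others weight $1$, for a total of $u\kappa(T)$. Delete
simultaneously all edges of $T$ whose two sides have weights divisible by $u$.
Every resulting tree has weight divisible by $u$, so their $\kappa$-values sum
to at most $\kappa(T)$.

Consider a time $\tau$ before $T$ was created. Let $m_T(\tau)\ge1$ be the number
of savings still to come inside $T$, and let $a$ be the number of active
components inside $T$. The values $s(K)$ of the components inside $T$ sum to
$s(T)+u\,m_T(\tau)$, so $a+1\le2u\,m_T(\tau)$. Contract these components; the
surviving edges between them form a forest. An inactive component not containing
$r_T$ is not a leaf of this forest. Indeed, the weights of the branches of $T$
hanging from it sum to a multiple of $u$, so it is impossible that exactly one
of them is not such a multiple. The non-isolated vertices of a forest have
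average degree at most $2$, so the degrees of the active components sum to at
most $2(a+1)\le4u\,m_T(\tau)$.

The length of each surviving edge equals its load, so their total length is the
integral over time of this degree sum, added over all $T$. Since
$\sum_T m_T(\tau)=m(\tau)$, it is at most
$4u\int m(\tau)\,d\tau\le8u\,\OPT$. \qed
\end{proof}

\end{document}
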